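# Lifetimes of Metastable Patterns and Pattern Selection in the Multimode Proctor–Sivashinsky Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convection between poorly conducting boundaries is studied within the $N$-mode Proctor–Sivashinsky amplitude equations, with Gaussian initial data and large $N$. For temperature independent viscosity we prove that the total intensity passes through the plateaus $3/4$, $15/14$ and $6/5$. The first lasts for a time of order $N/\ln N$ and the second for a time of order $(N/\ln N)^{2/3}$; both constants are found. The final cells are rhombic, with an asymptotically Gaussian deviation from the right angle of size $N^{-1/3}(\ln N)^{-1/6}$. For temperature dependent viscosity, with coefficient $\gamma$, a selection threshold is found at $\gamma=N^{-1/4+o(1)}$. Above it the flow ends in hexagons, even when squares have lower energy.

## 1. Introduction

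Near the onset of convection, perturbations of all orientations grow at the same rate, and the symmetry of the final pattern is decided by their nonlinear competition. Stability analysis tells which patterns can persist. It does not tell which one is reached from a disordered state, or how long the intermediate structures live.

The Proctor–Sivashinsky model [1, 2] is a convenient setting for these questions. Square cells are preferred for poorly conducting boundaries [3, 4], and few-mode stationary patterns have been examined in detail [5, 6]. Long transients at a large number of modes were found in [7].

Gushchin, Kirichok and Kuklin [8] described these transients numerically through the sum $I$ of squared amplitudes. They observed an amorphous state with $I\approx0.75$, rolls with $I\approx1$, modulated rolls with $I\approx1.07$, and squares with $I=1.2$. They proposed that formation times are inversely proportional to the jumps of $I$. They also reported that temperature dependent viscosity replaces squares by stable rolls. The numerical study was continued in [9, 10]. To our knowledge, neither a proof of the cascade nor the dependence of its time scales on $N$ has been given.

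The objective of this work is to derive the cascade from the equations, with sharp lifetimes and the law of the final pattern, and to determine when the temperature dependence of viscosity changes the outcome. Each transition turns out to be triggered by one exceptional mode or triad. We identify it by a Poisson limit of extremes, a method familiar from competing growth processes [11, 12]. Here the competitors also alter the common growth rate, and this feedback must be controlled over long times.

## 2. Model description

As in [8], we retain the modes on the critical circle. The wave vectors $\pm\vec k_j$, $j\in\mathbb Z/N$, lie along the directions $\vartheta_j=\pi j/N$. Without external noise,

$$2\dot a_j=\Big(1-\sum_mV_{jm}|a_m|^2\Big)a_j+2\gamma\,\bar a_{j'}\bar a_{j''},\tag{1}$$

where $V_{jj}=1$ and $V_{jm}=\frac23\big(1+2\cos^2(\vartheta_j-\vartheta_m)\big)$ for $m\ne j$. When $\gamma\neq0$, $N$ is a multiple of 3, and $j$, $j'=j+N/3$, $j''=j+2N/3$ form a *triad*, oriented so that $\vec k_j+\vec k_{j'}+\vec k_{j''}=0$.

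This is equation (3) of [8], with the conjugations required by translation invariance. Our time is twice theirs. The substitution $a\to-a$ reverses the sign of $\gamma$, so we take $\gamma\ge0$.

The initial data are $a_j(0)=\sqrt{\delta/N}\,\zeta_j$, with $\delta\in(0,\frac12)$ fixed and $\zeta_j$ independent standard complex Gaussians. Thus $\xi_j=|\zeta_j|^2$ is exponential with mean one.

Put $\phi_j=2\vartheta_j$, $\mathbf n(\phi)=(\cos\phi,\sin\phi)$, and

$$x_j=|a_j|^2,\qquad I=\sum x_j,\qquad Z=\sum x_j\mathbf n_j,\qquad g(\phi)=1-\tfrac43I-\tfrac23Z\cdot\mathbf n(\phi).$$

A subscript $j$ on a function of angle means evaluation at $\phi_j$. Since $V_{jm}=\frac43+\frac23\mathbf n_j\cdot\mathbf n_m-\delta_{jm}$,

$$\dot x_j=x_j(g_j+x_j)+2\gamma P_j,\qquad P_j=\mathrm{Re}(a_ja_{j'}a_{j''}).\tag{2}$$

The intensity is bounded, because $\dot I\le I(1-\frac23I)+C\gamma I^{3/2}$. Equation (1) is a gradient flow of

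$$F=-\tfrac38+\tfrac23\big(I-\tfrac34\big)^2+\tfrac13|Z|^2-\tfrac12\sum x_j^2-\tfrac{4\gamma}3\sum P_j .$$

The accumulated growth is described by three numbers:

$$\dot\alpha=1-\tfrac43I,\qquad \dot\beta=-\tfrac23Z,\qquad \alpha(0)=\ln\delta,\quad\beta(0)=0.\tag{3}$$

The function $E(\phi,t)=N^{-1}e^{\alpha+\beta\cdot\mathbf n(\phi)}$ satisfies $\partial_tE=gE$. We write $\beta=-(\kappa,\lambda)$ and $\psi=\phi-\pi\in(-\pi,\pi]$, so that $\beta\cdot\mathbf n=\kappa\cos\psi+\lambda\sin\psi$.

Throughout, $L=\ln N$, and "w.h.p." means with probability tending to one. The mean over the circle is $\langle h\rangle$, and $\|h\|$ is the supremum of $|h|$ plus its total variation. Once the listed events for the data hold, all estimates are deterministic and uniform.

**Lemma 1.** *W.h.p., for all $f$ on $[0,\infty)$ and $h$ on the circle,*

$$\Big|\frac1N\sum_jf(\xi_j)h_j-\mathbb Ef(\xi)\,\langle h\rangle\Big|\le CLN^{-1/2}\|f\|\,\|h\|.$$

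*Proof.* Apply the Dvoretzky–Kiefer–Wolfowitz inequality on each of the at most $N^2$ arcs of indices. Outside an event of probability $2N^2e^{-2L^2}$, the bound holds for indicators of half-lines and arcs. Summation by parts in both variables gives the general case. ∎

The weak modes will be approximated by the measure $\mu=NE\,d\phi/2\pi$, of mass $b=N\langle E\rangle$. For $|\beta|\le1$ we have $1\le\langle e^{\beta\cdot\mathbf n}\rangle\le1.27$ and $\beta\cdot\langle\mathbf ne^{\beta\cdot\mathbf n}\rangle\ge|\beta|^2/2$. Consequently:

**(B)** If $I$ and $Z$ differ from $b$ and $\int\mathbf n\,d\mu$ by at most $\frac1{20}+o(1)$, then (3) points strictly into the box $\mathcal B=\{\frac12\le e^\alpha\le1,\ |\beta|\le1\}$.

The *reduced system* describes one strong mode at $\phi=0$ on this background. It consists of (3) and

$$\dot A=A(A+g(0)),\qquad I=A+b,\qquad Z=A\,\mathbf n(0)+\int\mathbf n\,d\mu .$$

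Its energy is $F$ with $\gamma=0$ and with $\sum x_j^2$ replaced by $A^2$.

**Lemma 2.** *If initially $A>0$ and $F\le-\frac38$, then in the reduced system $(A,b)\to(\frac67,\frac3{14})$, $\kappa\to\infty$, and $|\lambda|$ does not increase.*

*Proof.* The vector $\int\mathbf n\,d\mu$ is a positive multiple of $\beta$. Hence $|\lambda|$ does not increase, and $\dot\kappa>0$ whenever $\kappa\le0$. Next,

$$\dot F=-A(A+g(0))^2-\int g^2d\mu<0 .$$

So $F\le-\frac38-c$ for $t\ge1$, which forces $A^2\ge2c$. The dissipation is integrable and has bounded derivative, so it tends to zero.

At any limit point, therefore, $g(0)=-A\neq0$ and $g=0$ on the support of $\mu$. If $\mu=0$, then $A=1$. Otherwise $|\beta|\to\infty$ along the subsequence, since $g$ has at most two zeros. The bounds on $\kappa$ and $\lambda$ then give $\mu=b\,\delta_\pi$. The conditions become $A+\frac23b=1$ and $\frac23A+2b=1$, with solution $(\frac67,\frac3{14})$.

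By connectedness, $(A,b)$ converges to one of these two points. In both cases $\dot\kappa\ge\frac23(A-b)$ gives $\kappa\to\infty$. The limit $(1,0)$ would then imply $\dot b/b\to g(\pi)=\frac13$, which is impossible. ∎

## 3. Analytical results

### *Temperature independent viscosity*

Let $T_1$ and $T_2$ be the first times at which the largest and the second largest intensity reach $1/20$. Put

$$s_*=\tfrac72(3\pi)^{-1/3}(N/L)^{2/3}.$$

**Theorem 1.** *Let $\gamma=0$ and $N\to\infty$.*

*(a) $\mathbb P\big(\frac{4N}{3T_1}-L+1\le y\big)\to\exp(-e^{-y})$, and $(T_2-T_1)/s_*\to1$ in probability.*

*(b) For any $K_N\to\infty$, w.h.p. the following holds up to a uniform $o(1)$.*

| Time interval | $I$ | Spectrum |
|---|---|---|
| $K_N\le t\le T_1-K_N$ | $3/4$ | every mode is weak |
| $T_1+K_N\le t\le T_2-K_N$ | $15/14$ | one mode of intensity $6/7$ and a narrow perpendicular band of weak modes |
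| $t\ge T_2+K_N$ | $6/5$ | two modes of intensity $3/5$ |

*(c) W.h.p. the solution converges as $t\to\infty$ to a two-mode pattern. The angle $\vartheta\in(0,\pi)$ from the first mode to the second satisfies*

$$N^{1/3}L^{1/6}\big(\vartheta-\tfrac\pi2\big)\ \Longrightarrow\ \mathcal N\big(0,\tfrac54(3\pi)^{1/3}\big).$$

*Proof.* Rotate the labels so that $\xi_0=\max\xi_j$. Then $\xi_0-L$ converges to the Gumbel law, and w.h.p.

$$|\xi_0-L|\le\ln L,\qquad \xi_0-\xi_j\ge1/L\quad(j\ne0).$$

Call the modes with $|\psi_j|\le N^{-1/3}L^2$ the *core*. Given $\xi_0\geq L-\ln L$, the core values are within $o(1)$ in total variation of independent exponentials. Hence w.h.p.:

- **(C1)** every core mode has $\xi_j\le\frac23L+3\ln L$;
- **(C2)** at most $N^{1/6}L^3$ core modes have $\xi_j>L/2$;
- **(C3)** some mode with $|\psi_j|\le N^{-1/3}/L$ has $\xi_j\ge\frac23L-2\ln L$.

By (2), $\frac d{dt}(E_j/x_j)=-E_j$. Therefore

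$$x_j=E_jw_j,\qquad \frac1{w_j}=\frac1{\xi_j}-U_j>0,\qquad U(\phi,t)=\int_0^tE\,dt'.\tag{4}$$

Write $A=x_0$ and $B=I-A$.

**Step 1. The amorphous state.** Let $t_1$ be the first time at which $A=N^{-1/5}$. Put $\nu=N^{-1/6}$ and $u=N^{-1}\int_0^te^\alpha dt'$. Suppose that $|\beta|\le\nu$ up to some $t\le t_1$.

Then $U_j=u(1+O(\nu))$, and (4) for $j=0$ gives $u\le(1+O(\nu))/\xi_0$. The gap below $\xi_0$ yields $w_j\le2L^3$ for $j\ne0$. By Lemma 1, only $O(LN^{1/2})$ modes have $\xi_j>L/2$. For the others,

$$w_j=\frac{\xi_j}{1-u\xi_j}+O(\nu\xi_j^2/L).$$

Lemma 1 now gives

$$B=e^\alpha\big(1+2u+O(L^{-2})\big),\qquad Z=A\,\mathbf n(0)+e^\alpha\big(\tfrac12\beta+o(\nu)\big).$$

By (3), $\delta\le e^\alpha\le1$, and $e^\alpha=\frac34+o(1)$ for $t\ge K_N$. Also $\dot\beta=-\frac13e^\alpha(\beta+o(\nu))$, so $|\beta|=o(\nu)$. The assumption therefore persists up to $t_1$, which is finite because $u$ is bounded and $\dot u\ge\delta/N$.

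At $t_1$ we have $1/w_0=O(N^{-4/5})$, so $u=(1+O(\nu))/\xi_0$. Integrating the equation for $\alpha$, with $e^\alpha dt=N\,du$, gives

$$t_1=\tfrac43\int_0^{t_1}I\,dt+O(1)=\tfrac43N\big(\xi_0^{-1}+\xi_0^{-2}+O(L^{-3})\big).\tag{5}$$

Moreover $F(t_1)=-\frac38+o(1)$. For $t\ge t_1$ and $j\ne0$ we write

$$\frac1{w_j}=\ell_j-W(\psi_j,t),\qquad W(\psi,t)=\int_{t_1}^tE(\pi+\psi,t')\,dt',$$

where $\ell_j=\xi_j^{-1}-\xi_0^{-1}+O(\nu)\ge\frac12L^{-3}$.

Two further consequences of Lemma 1 will be used. First, suppose that $U\le1.6/L$. Let $\mathcal R$ be a set of modes that contains all those with $\xi_j\le L/2$, and on which $w_j\le CL^3$. Since $w_j=\xi_j+O(\xi_j^2/L)$ for $\xi_j\le L/2$,

$$\sum_{j\in\mathcal R}x_jh_j=N\langle Eh\rangle+O\big(L^{-1}N\langle E|h|\rangle+L^4N^{1/2}\|Eh\|\big).\tag{6}$$

Second, $w_j\ge\xi_j$ always, and $\|E\|\le Cb\sqrt{1+|\beta|}/N$. So whenever $|\beta|\le CN^{2/3}$,

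$$\sum_{\xi_j\le L/2}x_j\ge(1-o(1))\,b .\tag{7}$$

**Step 2. The first transition.** While $(\alpha,\beta)$ is bounded and $t\le t_1+N^{1/4}$, we have $W=O(N^{-3/4})$. Then (6) applies to all $j\neq0$, and $(A,\alpha,\beta)$ solves the reduced system with errors $O(1/L)$ in $I$ and $Z$. By (B), it stays in $\mathcal B$ while $A\le1/20$.

In $\mathcal B$ the positive quantity $E_0/A$ decreases at a rate at least $c/N$. Hence

$$T_1-t_1=O(N^{1/5}),\qquad A(t)\le C/(T_1-t)\quad(t_1\le t<T_1).$$

Together with (5), this proves the first claim of (a). It also proves the first row of (b), because (3) keeps $\beta=o(1)$ and $e^\alpha=\frac34+o(1)$ as long as $A=o(1)$.

At $T_1$ the variables $(A,\alpha,\beta)$ lie in a compact set, and $F\le-\frac38+o(1)$. Apply Lemma 2 to their limit points and use continuous dependence. We obtain a time $t_1'=T_1+O(1)$ at which $(A,B)$ lies in any prescribed neighbourhood of $(\frac67,\frac3{14})$, $\kappa$ exceeds any prescribed constant, and $|\lambda|\le2$.

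**Step 3. Modulated rolls.** Put $s=t-T_1$ and

$$D=\sum_{j\ne0}x_j(1-\cos\psi_j),\qquad S=\sum_{j\ne0}x_j\sin\psi_j .$$

Using $S^2\le2BD$, we obtain

$$\begin{aligned}\dot A&=A\big(1-A-\tfrac23B-\tfrac23D\big),&\dot\kappa&=\tfrac23(A-B+D),\\ \dot B&=B\big(1-\tfrac23A-2B\big)+\sum_{j\ne0}x_j^2+O(D),&\dot\lambda&=-\tfrac23S.\end{aligned}\tag{8}$$

Let $t_2$ be the first time at which some $x_j$, $j\ne0$, reaches $N^{-1/5}$. On a subinterval $[t_1',t]$ of $[t_1',t_2]$ assume

$$|A-\tfrac67|+|B-\tfrac3{14}|\le\tfrac1{100},\qquad|\lambda|\le3+L^{-3/4}\sqrt\kappa,\qquad s\le N^{2/3}.\tag{9}$$

Then $\kappa\asymp s$, and $b\le\frac14$ by (7). Also

$$E(\pi+\psi,t)=E(\pi,t)\,e^{-\kappa(1-\cos\psi)+\lambda\sin\psi}\le CbN^{-1}\sqrt\kappa\,e^{-c\kappa\psi^2}.\tag{10}$$

Integration gives $W\le CN^{-4/5}+C/(N|\psi|^3)$. Outside the core this is $O(L^{-6})$, so $w_j\le3L^3$ there.

Inside the core, (9) gives $|\lambda\psi|\le L^{-1/4}\kappa\psi^2+O(L^{-5/4})$. On $[t_1,t_1']$, $\beta$ is bounded. Therefore

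$$W(\psi,t)=\big(1+O(L^{-5/4})\big)\int_{t_1}^tE(\pi,t')\,e^{-(1+o(1))\kappa\psi^2/2}\,dt'.\tag{11}$$

For the mode in (C3), $W(\psi_j,t)=(1+o(1))W(0,t)$, and $W(\psi_j,t)<\ell_j$ by (4). Hence

$$W(0,t)\le(1+o(1))/(2L).\tag{12}$$

It follows that $U\le1.6/L$ everywhere.

Apply (6) to all $j\ne0$ except the modes counted in (C2). The omitted modes have total intensity at most $N^{-1/30}L^3$, and they contribute at most $N^{-11/30}L^5$ to $S$. By (10), $\|E\|\le CN^{-2/3}$ and $\|E\sin\psi\|\le C/N$. Thus

$$B=b+O(L^{-1}),\qquad D=O(\kappa^{-1}+L^{-1}),\qquad S=N\langle E\sin\psi\rangle+O(L^{-1}\kappa^{-1/2}).$$

The main term of $S$ has the sign of $\lambda$. So (8) gives $|\lambda|\le2+C\sqrt\kappa/L$, which improves the second bound in (9).

The point $(\frac67,\frac3{14})$ is a linearly stable equilibrium of the unperturbed equations for $(A,B)$ in (8). The perturbation is $O(\kappa^{-1}+L^{-1})$. With $t_1'$ suitably chosen, the first bound in (9) is therefore also improved, and $(A,B)=(\frac67,\frac3{14})+o(1)$ for $s\ge K_N$.

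Consequently $\kappa=(\frac37+o(1))s$ for large $s$, and Laplace's method gives

$$E(\pi,t)=(1+o(1))\frac{3}{14N}\sqrt{\frac{6\pi s}7},\qquad W(0,t)=\frac{1+o(1)}{2L}\Big(\frac s{s_*}\Big)^{3/2}+O(N^{-4/5}).\tag{13}$$

By (12), $s\le(1+o(1))s_*$. Thus (9) holds up to $t_2$, and $t_2$ is finite.

Let $x_k(t_2)=N^{-1/5}$, $k\neq0$. Then $\ell_k-W(\psi_k,t_2)=E_k/x_k=O(N^{-7/15})$, so $k$ belongs to the core. By (C1), $\ell_k\ge(1-o(1))/(2L)$. Now (11) and (13) give $t_2-T_1=(1+o(1))s_*$.

**Step 4. The second mode.** Set

$$y_j=\psi_j\sqrt{Ls_*},\qquad z_j=\xi_j-r,\qquad r=\ln\frac N{\sqrt{Ls_*}}=\tfrac23L-\tfrac16\ln L+O(1).$$

By (13), the mean of $\kappa$ over $[t_1,t_2]$ with weight $E(\pi,t)$ is $(1+o(1))\frac37\cdot\frac35s_*$. For $\xi=\frac23L+o(L)$,

$$-\frac{d}{d\xi}\ln(\xi^{-1}-\xi_0^{-1})=\frac{9+o(1)}{2L}.$$

Hence (11) gives, for $y_j^2\le\sqrt L$ and $|z_j|\le\sqrt L$,

$$\Sigma_j:=\frac{2L}9\ln\frac{W(\psi_j,t_2)}{\ell_j}=C_N+(1+o(1))z_j-(1+o(1))\frac{y_j^2}{35}+o(1),$$

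with $C_N$ independent of $j$. By monotonicity and (C1), all other core modes have $\Sigma_j\le C_N-c\sqrt L$.

The spacing of the $y_j$ is $2\pi e^{-r}$. So the points $(y_j,z_j)$ converge to a Poisson process of intensity $(2\pi)^{-1}e^{-z}dy\,dz$. For each fixed $K$, the expected number of points in $\{z\ge y^2/70-K\}$ outside a large ball is uniformly small. The two largest values of $\Sigma_j-C_N$, and their positions, therefore converge in law to those of $z-y^2/35$.

In the variables $(y,\ z-y^2/35)$ the limiting intensity is a product, with first factor $e^{-y^2/35}dy$. The position of the maximum is thus $\mathcal N(0,35/2)$, and the gap below the maximum is almost surely positive.

All $\Sigma_j$ are negative, while $\Sigma_k=-O(N^{-2/5})$. Hence w.h.p. $k$ is the maximizer, and all other core modes have $\Sigma_j\le-1/L$. We conclude that

$$y_k\Rightarrow\mathcal N(0,35/2),\qquad w_j(t_2)\le CL^3\quad(j\ne0,k).$$

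The angle $\psi_k/2$ has asymptotic variance $35/(8Ls_*)$, which is the value in (c).

**Step 5. The second transition.** On $[t_2,t_2+N^{1/4}]$, $\beta$ changes by $O(N^{1/4})$. So (10) persists, $W$ changes by $O(N^{-5/12})$, and $w_j\le CL^3$ for $j\ne0,k$.

Put $B'=B-x_k$. By (7) and (10),

$$\max_{j\ne0,k}x_j\le N^{-1/2},\qquad\sum_{j\ne0,k}x_j|\psi_j|\le N^{-1/4}B'.$$

With $q=x_k/B'$ and $\rho=q/(1+q)$, equation (2) becomes

$$\frac{\dot A}A=1-A-\tfrac23B+o(1),\qquad\frac{\dot B}B=1-\tfrac23A-(2-\rho^2)B+o(1),\qquad\frac{\dot q}q=\rho B+O(N^{-1/4}).$$

The rectangle $[\frac14,1.01]\times[\frac17,1.01]$ is invariant for $(A,B)$. Initially $q\asymp N^{-1/5}$, so $\dot q\asymp q^2/(1+q)$. It follows that $T_2=t_2+O(N^{1/5})$, that $q\le C/(T_2-t)$ before $T_2$, and that $q$ grows exponentially afterwards. This completes (a) and the second row of (b).

For $\rho=1$ the equations for $(A,B)$ describe weak competition, and $(\frac35,\frac35)$ attracts the open quadrant. Near this state every $g_j$ is close to $-\frac35$, so $B'$ decays exponentially. The remaining two-mode equilibrium $x_0=x_k=1/(1+V_{0k})$ is stable, uniformly in $N$. The solution is therefore trapped and converges to it. The phases are constant when $\gamma=0$. This proves the last row of (b) and (c). ∎

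### *Temperature dependent viscosity*

Let $T$ be the first time at which the total intensity of some triad reaches $1/20$.

**Theorem 2.** *Fix $\eta\in(0,\frac18)$ and $\Gamma>0$, and let $N^{-1/2+\eta}\le\gamma\le\Gamma$. W.h.p. the following holds.*

*(a) $T=(2+o(1))\gamma^{-1}\sqrt{N/L}$, and $I=\frac34+o(1)$ for $K_N\le t\le(1-o(1))T$.*

*(b) If $\gamma\ge N^{-1/4+\eta}$, the solution converges to hexagons. One triad survives, with a positive product of amplitudes and equal intensities $x$, where $1+2\gamma\sqrt x=3x$.*

*(c) If $\gamma\le N^{-1/4-\eta}$, the solution passes within $o(1)$ of the state $I=15/14$ of Theorem 1. It then converges to a two-mode rhombic pattern with $\cos^2\vartheta\le\frac3{20}+o(1)$.*

*Proof.* **Step 1. An isolated triad.** Consider the three-wave system $dp_1/dv=\bar p_2\bar p_3$ and its cyclic permutations, with $p(0)=\zeta\in\mathbb C^3$. It is the gradient ascent of $\mathcal P=\mathrm{Re}(p_1p_2p_3)$. It conserves $\mathrm{Im}(p_1p_2p_3)$ and the Manley–Rowe differences $|p_i|^2-|p_j|^2$.

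We have $d|p|/dv=3\mathcal P/|p|$. The ratio $\mathcal P/|p|^3$ is at most $3^{-3/2}$, and it is nondecreasing by the Cauchy–Schwarz inequality. The blow-up time $\tau$ is homogeneous of degree $-1$ in $\zeta$ and satisfies

$$\tau\ge\frac{\sqrt3}{|\zeta|},\qquad \tau\le\frac{|\zeta|^2}{3\mathcal P(\zeta)}\quad\text{if }\mathcal P(\zeta)>0 .$$

Suppose $|\zeta|^2\le2L$. Once $|p|\ge C\sqrt L$, the conservation laws give $\mathcal P=3^{-3/2}|p|^3(1+O(L/|p|^2))$. Hence

$$\frac{\sqrt3}{\tau-v}\le|p(v)|\le C\sqrt L+\frac C{\tau-v}.\tag{14}$$

Run this flow from the data of every triad, and call the triad with the least blow-up time $\tau_*$ the *winner*. W.h.p. the following hold.

*(i) All triads have $|\zeta|^2\le(1+o(1))L$, and $\tau_*=(1+o(1))\sqrt{3/L}$.* Indeed, $|\zeta|^2$ has the Gamma(3) law and is independent of $\zeta/|\zeta|$. So some triad has both $|\zeta|^2/L$ and $3^{3/2}\mathcal P/|\zeta|^3$ close to one.

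*(ii) All other triads have $\tau\ge(1+L^{-2})\tau_*$.* The Gamma(3) hazard rate is at most one. Condition on the direction of one triad and on all the other triads. The probability that it wins by a smaller margin, with $|\zeta|^2\le2L$, is at most $C/L$ times the probability that it wins. Now sum over the triads.

*(iii) The three $\xi_j$ of the winner differ pairwise by at least $N^{-o(1)}$.* For fixed $\epsilon>0$, the expected number of triads with $(1-\epsilon)L\le|\zeta|^2\le2L$ and a difference below $N^{-2\epsilon}$ is $O(L^2N^{-\epsilon})$.

*(iv) Uniformly for $v\le\tau_*$, with sums over the modes outside the winner,*

$$\frac1N\sum\big||p_j(v)|^2-\xi_j\big|=o(1),\qquad\Big|\sum|p_j(v)|^4\mathbf n_j\Big|\le N^{1/2+o(1)}.$$

Only $N^{1/2+o(1)}$ triads have $|\zeta|^2>L/2$. Apart from the winner, they have $|p|\le CL^{5/2}$ by (ii) and (14). For the remaining triads and $v\le\sqrt{3.1/L}$, we have $|p|\le4|\zeta|$ and $|p_j|^2=\xi_j+O(|\zeta|^3/\sqrt L)$. This gives the first estimate. Their contributions to the second sum are independent and bounded by $CL^2$. They are centred, by cyclic symmetry and $\mathbf n_j+\mathbf n_{j'}+\mathbf n_{j''}=0$. Hoeffding's inequality on a fine grid of values of $v$ finishes the proof.

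**Step 2. The amorphous state.** Write $a_j=\sqrt{e^\alpha/N}\,\tilde p_j$ and $v=\gamma\int_0^t\sqrt{e^\alpha/N}\,dt'$. Then

$$\dot{\tilde p}_j=\tfrac12\big(x_j-\tfrac23Z\cdot\mathbf n_j\big)\tilde p_j+\dot v\,\overline{\tilde p_{j'}\tilde p_{j''}} .$$

The quadratic terms cancel in the equation for $Z$:

$$\frac d{dt}(e^{-\alpha}Z)=-\tfrac23Me^{-\alpha}Z+e^{-\alpha}\sum x_j^2\mathbf n_j,\qquad M=\sum x_j\,\mathbf n_j\otimes\mathbf n_j.\tag{15}$$

Fix $\sigma>0$, sufficiently small compared with $\eta$, and define $t_1$ by $v(t_1)=(1-N^{-\sigma})\tau_*$. Assume that $|\tilde p_j-p_j(v)|\le N^{-\eta/2}$ for all $j$, up to some $t\le t_1$.

By (iv) and Lemma 1, $I=(1+o(1))e^\alpha$ and $M\ge c\,\mathrm{Id}$. Thus $e^\alpha=\frac34+o(1)$ for $t\ge K_N$, and $t\le N^{1-\eta}$. By (iv) and (15),

$$|Z(t)|\le N^{-1/2+o(1)}e^{-ct}+N^{-1-\eta/2+o(1)} .$$

Hence $\int(x_j+|Z|)\,dt\le N^{-\eta+2\sigma+o(1)}$. By (14), the Gronwall factor $\exp\big(C\int(1+|p|)\,dv\big)$ is at most $N^{C\sigma}$. So $|\tilde p_j-p_j|\le N^{-\eta+C\sigma}$, and the assumption holds up to

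$$t_1=(2+o(1))\gamma^{-1}\sqrt{N/L}.$$

Let $X_1,X_2,X_3$ be the intensities of the winner, $X$ their sum, and $\Pi$ the product of its amplitudes. At $t_1$ we have $|\beta|\le N^{-\eta/2}$ and $F=-\frac38+o(1)$. By (iii), (14) and the conservation laws,

$$X=N^{-1+2\sigma+o(1)},\qquad|X_i-X_j|=N^{-1+o(1)}\quad(i\ne j),\qquad\arg\Pi=o(1).$$

**Step 3. Growth of the winner.** The derivative $\dot\Pi$ is a real multiple of $\Pi$ plus $\gamma(X_1X_2+X_2X_3+X_3X_1)$. So $|\arg\Pi|$ does not increase, and $P:=\mathrm{Re}\,\Pi=(1-o(1))\sqrt{X_1X_2X_3}$ for all $t\ge t_1$.

We argue by continuity on $[t_1,T]$, assuming $(\alpha,\beta)\in\mathcal B$ and $t-t_1\le N^{1/2-\sigma/2}/\gamma$. Outside the winner, the quantities $a_j/\sqrt{E_j}$ change at a rate at most $(\gamma N^{-1/2}+N^{-1})N^{o(1)}$. Therefore

$$x_j=E_j\big(|p_j(v(t_1))|^2+O(N^{-\sigma/2+o(1)})\big).\tag{16}$$

By (iv) and Lemma 1, the moments of this background are those of $\mu$, up to $o(1)$. Thus $M\ge c\,\mathrm{Id}$, and (B) keeps $(\alpha,\beta)$ in $\mathcal B$.

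The quantity $\tilde X=\sum_iX_i/(NE_i)$ is comparable to $X$, and (2) gives

$$d\tilde X/dt\asymp X^2+\gamma P.\tag{17}$$

So $X$ increases up to constant factors, $\int_{t_1}^tX^2dt'\le CX(t)$, and $\int X\,dt\le CL$.

Let $d=\max X_i-\min X_i$, and let $d^*$ be its running maximum from $t_1$. In the sum in (15), the winner contributes $O(Xd)$. By (iv) and (16), the background contributes at most $N^{-1+o(1)}(N^{-\sigma/2}+|\beta|)$. This first gives $|Z|\le N^{-1+o(1)}+CX^2$, so that $|\beta|\le2N^{-\eta/2}+CX$. Substituting back,

$$|Z|\le N^{-1-\sigma/3}+N^{-1+o(1)}X+CXd^*.\tag{18}$$

*Quadratic stage.* Let $t^\sharp$ be the first time at which $X=\min(\gamma^2,\frac1{20})$. By (2),

$$\frac d{dt}\big[e^{-\alpha}(X_i-X_j)\big]=(X_i+X_j)\,e^{-\alpha}(X_i-X_j)+O(X|Z|).$$

While $d\le X/10$ and $t\le t^\sharp$, (17) gives $d\tilde X/dt\ge c\gamma X^{3/2}$. Hence $\int X\,dt\le C$ and $t-t_1\le N^{1/2-\sigma+o(1)}/\gamma$. Gronwall's inequality and (18) yield $d^*\le N^{-1+o(1)}$, which preserves $d\le X/10$.

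In case (c), $X\le N^{-1/2}$ on this interval, so $|Z|\le2N^{-1-\sigma/3}$. All three differences then remain at least $N^{-1-o(1)}$ in modulus.

*Cubic stage.* By (17), $T-t^\sharp\le C\gamma^{-2}$. This closes the continuity argument and proves (a). If $t^\sharp<T$, then (17) also gives, on $[t^\sharp,T]$,

$$\gamma\int\sqrt X\,dt\le C,\qquad\int\frac{dt}X\le C\gamma^{-4}.$$

Put $H_i=e^\alpha/X_i$. The self-interaction cancels in the differences:

$$\frac d{dt}(H_j-H_i)=-2\gamma P\Big(\frac1{X_i}+\frac1{X_j}\Big)(H_j-H_i)+O\big(|Z|(H_i+H_j)\big).\tag{19}$$

When $X_i$ is the largest intensity, the error is $O(|Z||H_j-H_i|+|Z|/X)$. We have $\int|Z|\,dt\le C$, and by (18)

$$\int_{t^\sharp}^t\frac{|Z|}X\,dt'\le CN^{-1-\sigma/3}\gamma^{-4}+N^{-1+o(1)}\gamma^{-2}+C\int_{t^\sharp}^td^*dt'.\tag{20}$$

At $t^\sharp$ the differences $|H_j-H_i|$ are at most $N^{-1+o(1)}\gamma^{-4}$. In case (c) they are also at least $N^{-1-o(1)}\gamma^{-4}$. This is the origin of the exponent $1/4$.

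In case (b), take $\Theta=\max H_i-\min H_i$. The first term in (19) is contracting, and $d\le CX^2\Theta$. Since $\int X^2dt\le C$, Gronwall's inequality gives $\Theta\le N^{-1+o(1)}\gamma^{-4}$. Hence $d^*(T)\le N^{-4\eta+o(1)}$, and (18) gives $\beta(T)=o(1)$. Both conclusions also hold if $t^\sharp=T$.

In case (c), let $\Theta$ be the difference of the two smallest $H_i$. For these two indices $P/X_i\le\sqrt X$, so the contraction in (19) costs only a constant factor. The last term of (20) is $O(L)$. Therefore

$$\Theta(T)\ge N^{-1-o(1)}\gamma^{-4}\ge N^{4\eta-o(1)},$$

and two of the three intensities are $o(1)$ at time $T$.

**Step 4. The final pattern.** Formula (16) remains valid on bounded intervals after $T$, so we may pass to the limit along subsequences.

*Case (b).* The limit has $X_i=X/3$, $\arg\Pi=0$ and $\beta=0$. It obeys

$$\dot X=X\big(g+\tfrac13X+2\gamma\sqrt{X/3}\big),\qquad\dot b=gb,\qquad g=1-\tfrac43(X+b).$$

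The sum $X+b$ is bounded below, and $\frac d{dt}\ln(X/b)\ge X/3$. So $b\to0$, and $X$ tends to its hexagonal value, which is at least one. Hence the true solution reaches a time at which $X\ge0.99$, while the background intensity $B$ and $\Lambda=\ln(\max X_i/\min X_i)$ are as small as we wish.

Within a triad all $V_{ij}$ equal one, so $\dot X_i=X_i(1-X+O(B))+2\gamma P$. While $B$ and $\Lambda$ are small and $X\ge0.98$, we have $g\le-\frac14$ and

$$\dot B\le B\big(-\tfrac14+B+C\Gamma\sqrt B\big),\qquad\dot\Lambda\le-c\gamma\Lambda+CB,\qquad\dot X\ge X(1-X-2B).$$

These inequalities trap the solution, uniformly in $N$. As $t\to\infty$, $B$, $\Lambda$ and $\arg\Pi$ decay exponentially. This proves (b).

*Case (c).* Here $\gamma\to0$, and the limit after $T$ is the reduced system. By Lemma 2, the solution passes within $o(1)$ of the state $I=15/14$. From then on $F\le-\frac{15}{28}+o(1)$.

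We use two standard facts. A bounded trajectory of an analytic gradient flow converges to a critical point [13]. For a smooth local diffeomorphism, here the time-one map, the points converging to linearly unstable fixed points form a null set [14]. So almost surely the limit is a critical point of $F$ with nonnegative Hessian.

At this point, varying a phase shows that every $P_j\ge0$. If four triads were occupied, we could rescale their intensities linearly while keeping $I$ and $Z$ fixed. Along this path $F$ would be strictly concave. Hence at most nine modes are present.

Let $N\to\infty$ along a subsequence. We obtain an equilibrium with $\gamma=0$, nonnegative Hessian, and $F=-I/2\le-\frac{15}{28}$. Nonnegativity requires $V_{jm}\le1$ on its support, that is, mutual angles of at least $\pi/3$. A single mode has $I=1$, and so does an equilibrium supported within one triad. Therefore exactly two modes remain, with equal intensities and $I=2/(1+V_{jm})\ge\frac{15}{14}$. This means $\cos^2\vartheta\le\frac3{20}$.

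For this state $\max g\le1-I(\frac43-\frac23|\cos\vartheta|)<-0.15$. For large $N$, each of the other modes thus satisfies $|a_j|\le C\gamma|a_{j'}a_{j''}|$. The two strong modes lie in different triads, so these inequalities force all the other modes to vanish. ∎

## 4. Conclusion

For temperature independent viscosity, the plateaus $0.75$, $1.07$ and $1.2$ observed in [8] are exactly $3/4$, $15/14$ and $6/5$ in the limit of many modes. Pure rolls with $I=1$ do not form a long-lived state. The two metastable lifetimes are asymptotically $4N/(3\ln N)$ and $\frac72(3\pi)^{-1/3}(N/\ln N)^{2/3}$; in the time unit of [8] they should be halved. Their ratio depends on $N$, while the jumps $9/28$ and $9/70$ of $I$ do not. The waiting times therefore cannot be functions of the jumps alone.

The final pattern keeps a frozen imperfection. Even when $N$ is even and perfect squares are available, they are reached with probability tending to zero, and the angular error follows the Gaussian law of Theorem 1.

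Temperature dependent viscosity does suppress the squares, and a coefficient of size $N^{-1/4+\eta}$ is enough. The exponent $1/4$ is sharp. The selected pattern is hexagonal, although for small $\gamma$ hexagons have energy near $-1/2$ and squares near $-3/5$. Stable rolls, reported in [8], cannot occur in (1) for large $N$: the intensity of a nearly perpendicular mode grows on a roll at a rate close to $1/3$, whatever the value of $\gamma$.

These results concern the amplitude equations without external noise. The range $0<\gamma<N^{-1/2+\eta}$, the critical window $\gamma=N^{-1/4+o(1)}$, and the exact law of the angle in Theorem 2(c) are not treated here.
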